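# A short proof of W^{1,1} existence for the Neumann problem with linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Bulíček and Gmeineder proved that the Neumann problem for a radial, strictly convex functional of linear growth has a $W^{1,1}$ solution on every simply connected bounded Lipschitz domain. We give a short proof based on one observation: truncating the length of the gradient of an approximate minimiser does not increase the energy and creates almost no curl. The proof uses no biting lemma, no pointwise convergence of gradients and no renormalised integration by parts. It also shows that existence requires neither smoothness, nor strict convexity, nor a bound on the second derivative of the integrand. An example on an annulus shows that simple connectedness cannot be omitted.

## 1. Introduction

Let $n,N\ge1$ and let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. Given a convex function $f:[0,\infty)\to\mathbb R$ of linear growth and $T\in L^\infty(\Omega;\mathbb R^{N\times n})$, put
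$$
\Lambda=\lim_{t\to\infty}\frac{f(t)}t,\qquad I(V)=\int_\Omega \big(f(|V|)-T\cdot V\big)\,dx\quad\text{for }V\in L^1(\Omega;\mathbb R^{N\times n}).
$$
The Neumann problem is to minimise $I(\nabla w)$ over all $w\in W^{1,1}(\Omega;\mathbb R^N)$. If $f\in C^1$ and $f'(0)=0$, a *weak solution* is a map $u\in W^{1,1}(\Omega;\mathbb R^N)$ such that
$$
\int_\Omega f'(|\nabla u|)\frac{\nabla u}{|\nabla u|}\cdot\nabla\varphi\,dx=\int_\Omega T\cdot\nabla\varphi\,dx\qquad\text{for all }\varphi\in W^{1,1}(\Omega;\mathbb R^N).\tag{1}
$$
Gradients of minimising sequences may concentrate, so the direct method gives only a relaxed minimiser in $BV$.

### Known results

The best previous result is the following.

**Theorem A** (Beck, Bulíček, Gmeineder [2, Theorem 1.7]). *Let $\Omega$ be simply connected. Let $f\in C^2([0,\infty))$ be strictly convex with $f(0)=f'(0)=0$, and suppose that, for some $0<c\le L$,*
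$$
ct-L\le f(t)\le L(1+t),\qquad f''(t)\le \frac{L}{1+t}\qquad(t\ge0).
$$
*Let $T\in W^{2,\infty}(\Omega;\mathbb R^{N\times n})$ satisfy $\|T\|_\infty<\Lambda$. Then there is exactly one weak solution with mean value zero.*

Earlier, Temam [9] treated scalar problems that degenerate no faster than the minimal surface equation. Łasica and Rybka [7] allow arbitrary convex integrands of linear growth in a different problem, which is scalar, has an $L^2$ fidelity term and is posed on a convex domain. For the Dirichlet problem, Gmeineder [6] has constructed minimisers with jumps for non-radial integrands.

The only proof of Theorem A that I know of is the original one, which is also the one described in the recent account [6, §3.1]. It regularises the problem and derives a weighted estimate for the second derivatives of the approximate minimisers $u_k$. Its core, which builds on [3], then has three parts.

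1. Chacon's biting lemma [1] gives a biting limit $E$ of $\nabla u_k$.
2. The gradients are shown to converge to $E$ almost everywhere. This uses a modulus of ellipticity constructed from $f$, two auxiliary nonlinear functions of $\nabla u_k$, and Rellich's theorem [2, §§3.2, 5.4].
3. The field $E$ is shown to be curl-free by renormalisation. This uses two further families of auxiliary functions, two integrations by parts, and the pointwise convergence [2, §3.3].

### What is new

We give a proof that needs none of these three parts. It yields a stronger statement.

**Theorem 1.** *Let $\Omega\subset\mathbb R^n$ be a simply connected bounded Lipschitz domain. Let $f:[0,\infty)\to\mathbb R$ be convex and nondecreasing, with $\Lambda<\infty$. Let $T\in L^\infty(\Omega;\mathbb R^{N\times n})$ satisfy*
$$
\|T\|_\infty<\Lambda,\qquad \operatorname{div}T\in W^{1,\infty}_{\rm loc}(\Omega;\mathbb R^N).
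$$
*Then $w\mapsto I(\nabla w)$ attains its minimum on $W^{1,1}(\Omega;\mathbb R^N)$. If $f\in C^1$ and $f'(0)=0$, the minimisers are exactly the weak solutions. If $f$ is strictly convex, the minimiser is unique up to an additive constant.*

A convex $f$ with $f'(0)=0$ is nondecreasing, so Theorem 1 contains Theorem A.

The idea is to write $\nabla u_k=r\nu$ with $|\nu|=1$ and to replace this field by $\min(r,M)\,\nu$. For large $M$ this does not increase the energy. Where $r\le M$, the new field equals $\nabla u_k$ and has no curl. Where $r>M$, it equals $M\nu$, so its curl involves only derivatives of the *direction* $\nu$. Radial symmetry controls these derivatives however degenerate $f$ is. We never estimate derivatives of the *length* $r$. Since the truncated fields are bounded and curl is linear, weak convergence in $L^2$ suffices to pass to the limit.

In Section 3 we also answer the question, raised in [2, §1.2], of whether simple connectedness can be omitted. It cannot.

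### Credit

The quadratic regularisation, the classical test function $\eta^2\partial_su$, and the plan of finding a curl-free field and then integrating it are shared with [2]. A Caccioppoli inequality for $\nabla u/|\nabla u|$ that does not involve $f''$ appears in Ok's work [8] on homogeneous systems of superlinear growth. Step 3 below proves an inequality of that kind with a right-hand side. Taking weak limits of truncations is a classical device (see for example [4]), closely related to biting convergence.

Only textbook facts about Sobolev spaces and weak convergence are used without proof.

## 2. Proof of Theorem 1

Matrices carry the Euclidean inner product and norm. The columns of $V\in\mathbb R^{N\times n}$ are $V_1,\dots,V_n\in\mathbb R^N$, and repeated indices $i,s$ are summed from $1$ to $n$. Thus $\operatorname{div}V=\partial_sV_s$ and $(\operatorname{curl}V)_{is}=\partial_iV_s-\partial_sV_i$. Integrals are over $\Omega$ unless indicated otherwise. Put
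$$
g=\operatorname{div}T,\qquad m=\inf\{I(\nabla w):w\in W^{1,1}(\Omega;\mathbb R^N)\}.
$$
We shall construct a curl-free field $E\in L^1$ with $I(E)\le m$.

### Step 1. Truncation lowers the energy

The derivative $f'$ exists almost everywhere, is nonnegative, and increases to $\Lambda$. Hence $I$ is convex and Lipschitz on $L^1$. Fix $\lambda$ with $\|T\|_\infty<\lambda<\Lambda$, and fix $R>1$ such that $f'\ge\lambda$ almost everywhere on $(R-1,\infty)$. Define
$$
P_Mz=\frac{Mz}{\max(|z|,M)}.
$$
If $|z|>M\ge R$, then $f(|z|)-f(M)\ge\lambda(|z|-M)=\lambda|z-P_Mz|$. With $\delta=\lambda-\|T\|_\infty>0$, this gives
$$
I(V)\ge I(P_MV)+\delta\|V-P_MV\|_1\qquad(V\in L^1,\ M\ge R).\tag{2}
$$
Taking $M=R$ shows that $I(V)\ge\delta\|V\|_1-C$. In particular, $m$ is finite.

### Step 2. A minimising sequence

Extend $f$ evenly to $\mathbb R$. Let $\kappa_k\ge0$ be an even mollifier supported in $[-1/k,1/k]$, and set $f_k(t)=(f*\kappa_k)(t)+t^2/k$. Then $f_k$ is smooth and even, and
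$$
f(t)\le f_k(t)\le f(t)+\frac{\Lambda+t^2}{k},\qquad \frac1k\le f_k''\le C_k,\qquad f_k'\ge\lambda\ \text{ on }[R,\infty).
$$
Let $A_k(z)=f_k'(|z|)z/|z|$, with $A_k(0)=0$. The derivative $DA_k(z)$ acts as multiplication by $f_k''(|z|)$ on $z$ and by $f_k'(|z|)/|z|$ on $z^\perp$. Both numbers lie in $[1/k,C_k]$ and tend to $f_k''(0)$ as $z\to0$. So $A_k$ is $C^1$, Lipschitz and strongly monotone.

Let $I_k$ be $I$ with $f_k$ in place of $f$. By the direct method on maps of mean zero, $I_k(\nabla w)$ has a minimiser $u_k$ in $W^{1,2}(\Omega;\mathbb R^N)$. It satisfies
$$
\int A_k(\nabla u_k)\cdot\nabla\varphi=\int T\cdot\nabla\varphi\qquad\text{for all }\varphi\in W^{1,2}(\Omega;\mathbb R^N).\tag{3}
$$
For every $w\in W^{1,2}$ we have
$$
m\le I(\nabla u_k)\le I_k(\nabla u_k)\le I_k(\nabla w)\longrightarrow I(\nabla w).
$$
Since $W^{1,2}$ is dense in $W^{1,1}$, this and Step 1 give
$$
I(\nabla u_k)\to m,\qquad \sup_k\|\nabla u_k\|_1<\infty.\tag{4}
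$$

### Step 3. An estimate for the direction of the gradient

Fix $k$ and write $u=u_k$, $G=\nabla u$, $\sigma=A_k(G)$, $r=|G|$ and $a=f_k'(r)\ge0$. By (3), $\operatorname{div}\sigma=g$.

Let $\eta\in C_c^\infty(\Omega)$, and let $D_h$ be a difference quotient in a coordinate direction, with small step $h$. Testing $\operatorname{div}D_h\sigma=D_hg$ with $\eta^2D_hu$ gives
$$
\int\eta^2D_h\sigma\cdot D_hG=-2\int\eta\,\partial_i\eta\;D_h\sigma_i\cdot D_hu-\int\eta^2D_hg\cdot D_hu .
$$
We have $D_h\sigma\cdot D_hG\ge|D_hG|^2/k$ and $|D_h\sigma|\le C_k|D_hG|$. By Young's inequality, $\eta D_hG$ therefore stays bounded in $L^2$ as $h\to0$. Thus $G$, $\sigma$ and $r$ belong to $W^{1,2}_{\rm loc}$. Letting $h\to0$ and summing over the directions, we get
$$
\int\eta^2\,\partial_s\sigma\cdot\partial_sG=-2\int\eta\,\partial_i\eta\;\partial_s\sigma_i\cdot G_s-\int\eta^2\,\nabla g\cdot G.\tag{5}
$$

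On $\{r>0\}$ put $\nu=G/r$, so that $\partial_sr=\nu\cdot\partial_sG$. On this set we *define* $\partial_s\nu=(\partial_sG-\nu\,\partial_sr)/r$, the expression given by the chain rule. On $\{r=0\}$ we put $\partial_s\nu=0$. Almost everywhere on $\{r>0\}$,
$$
\partial_sG=\nu\,\partial_sr+r\,\partial_s\nu,\qquad 
\partial_s\sigma=f_k''(r)\,\nu\,\partial_sr+a\,\partial_s\nu,\qquad \nu\cdot\partial_s\nu=0 .
$$
Since $f_k''\ge0$, it follows that
$$
\partial_s\sigma\cdot\partial_sG\ge ar|\nabla\nu|^2.\tag{6}
$$
Next we use the equation $g=\partial_s\sigma_s$:
$$
\partial_s\sigma_i\cdot G_s-g\cdot G_i
=r\,(\partial_s\sigma_i\cdot\nu_s-\partial_s\sigma_s\cdot\nu_i)
=ar\,(\partial_s\nu_i\cdot\nu_s-\partial_s\nu_s\cdot\nu_i).
$$
The terms containing $f_k''$ have cancelled, because $\nu_i\cdot\nu_s=\nu_s\cdot\nu_i$. Hence, for each $i$,
$$
|\partial_s\sigma_i\cdot G_s|\le|g|\,r+C(n)\,ar|\nabla\nu|.\tag{7}
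$$
Inequalities (6) and (7) also hold on $\{r=0\}$, since $DA_k\ge0$ and $G=0$ there.

Let $J=\int\eta^2ar|\nabla\nu|^2$, which is finite by (6). By (5), (6), (7) and the Cauchy–Schwarz inequality,
$$
J\le C\int r+CJ^{1/2}\Big(\int ar\Big)^{1/2},
$$
where $C$ depends only on $n$, $\eta$ and $g$. Taking $\varphi=u$ in (3) gives $\int ar=\int T\cdot G\le\Lambda\int r$. So (4) bounds $J$ independently of $k$. Since $a\ge\lambda$ on $\{r>R\}$, we obtain, for every compact $K\subset\Omega$,
$$
\int_{K\cap\{r>R\}}r|\nabla\nu|^2\le C_K,\qquad\text{with $C_K$ independent of }k.\tag{8}
$$

### Step 4. Truncation creates little curl

Let $M\ge R$. We have $\nabla\max(r,M)=\mathbf 1_{\{r>M\}}\nabla r$. By the product rule, $P_MG\in W^{1,1}_{\rm loc}$, and almost everywhere
$$
\partial_s(P_MG)=\begin{cases}\partial_sG&\text{on }\{r\le M\},\\ M\,\partial_s\nu&\text{on }\{r>M\}.\end{cases}
$$
As $\operatorname{curl}G=0$, it follows that
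$$
|\operatorname{curl}P_MG|\le2M|\nabla\nu|\,\mathbf 1_{\{r>M\}}\le2M^{1/2}\,r^{1/2}|\nabla\nu|\,\mathbf 1_{\{r>M\}}.
$$
The Cauchy–Schwarz inequality and (8) now give the key estimate
$$
\int_K|\operatorname{curl}P_M\nabla u_k|\le2\Big(C_K\,M\,\big|\{|\nabla u_k|>M\}\big|\Big)^{1/2}.\tag{9}
$$

### Step 5. Passing to the limit

For $j\ge0$ let $M_j=2^jR$ and $V^{j,k}=P_{M_j}\nabla u_k$. For $j\ge1$ let $d_{j,k}=\|V^{j,k}-V^{j-1,k}\|_1$. The functions
$$
|V^{j,k}-V^{j-1,k}|=\min(|\nabla u_k|,M_j)-\min(|\nabla u_k|,M_{j-1})
$$
telescope in $j$, and the $j$-th one equals $M_j/2$ on $\{|\nabla u_k|>M_j\}$. Therefore
$$
\sum_{j\ge1}d_{j,k}\le\|\nabla u_k\|_1,\qquad M_j\,\big|\{|\nabla u_k|>M_j\}\big|\le2d_{j,k}.\tag{10}
$$

Choose a diagonal subsequence in $k$ along which, for every $j$, we have $V^{j,k}\rightharpoonup E^j$ in $L^2$ and $d_{j,k}\to d_j$. By (4) and (10), $\sum_jd_j<\infty$.

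Both $\|\cdot\|_1$ and $I$ are convex and continuous on $L^2$, hence weakly lower semicontinuous. Using (2) and (4), we get
$$
\|E^j-E^{j-1}\|_1\le d_j,\qquad I(E^j)\le m .
$$
By (9) and (10), for each $\varphi\in C_c^\infty(\Omega)$,
$$
|\langle\operatorname{curl}E^j,\varphi\rangle|=\lim_k|\langle\operatorname{curl}V^{j,k},\varphi\rangle|\le C_\varphi\,d_j^{1/2},
$$
with $C_\varphi$ independent of $j$. Since $\sum_j d_j<\infty$, the fields $E^j$ converge in $L^1$ to a field $E$, and
$$
I(E)\le m,\qquad \operatorname{curl}E=0\ \text{ in the sense of distributions}.
$$

### Step 6. Conclusion

By the Poincaré lemma, $E=\nabla v$ for some $v\in W^{1,1}(\Omega;\mathbb R^N)$. Then $I(\nabla v)\le m$, so $v$ is a minimiser.

For completeness, here is the standard proof of that lemma for $L^1$ fields. On a ball $B\Subset\Omega$, the mollifications of $E$ are smooth and curl-free, so they are gradients of maps with mean zero. By Poincaré's inequality these maps converge in $W^{1,1}(B)$ to a primitive of $E$. Two such primitives differ by a constant on the intersection of their balls. As $\Omega$ is simply connected, continuation along paths gives a single primitive $v\in W^{1,1}_{\rm loc}(\Omega;\mathbb R^N)$.

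To see that $v\in L^1(\Omega)$, cut off each component at $\pm\ell$ to obtain $v^\ell\in W^{1,1}(\Omega;\mathbb R^N)$. For a fixed ball $B\Subset\Omega$, Poincaré's inequality on the Lipschitz domain $\Omega$ gives
$$
\|v^\ell\|_{L^1(\Omega)}\le C\big(\|\nabla v^\ell\|_{L^1(\Omega)}+\|v^\ell\|_{L^1(B)}\big)\le C\big(\|E\|_{L^1(\Omega)}+\|v\|_{L^1(B)}\big).
$$
Now let $\ell\to\infty$ and apply Fatou's lemma.

It remains to check the last two assertions of the theorem. Let $F(z)=f(|z|)$. If $f\in C^1$ and $f'(0)=0$, then $F$ is $C^1$ with bounded gradient. Differentiating under the integral shows that every minimiser satisfies (1). Conversely, (1) implies minimality because $F$ is convex.

If $f$ is strictly convex, then it is strictly increasing, and $F$ is strictly convex because the norm is Euclidean. Any two minimisers then have the same gradient, so they differ by a constant. This proves Theorem 1, and with it Theorem A. ∎

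## 3. Simple connectedness cannot be omitted

This section is independent of the proof above. The example is in the spirit of the one-dimensional examples of Giaquinta, Modica and Souček [5].

**Proposition 2.** *Let $\Omega=\{x\in\mathbb R^2:1<|x|<2\}$ and $N=1$. There are $f$ and $T\in C^\infty(\overline\Omega;\mathbb R^2)$ that satisfy all the other hypotheses of Theorem A and for which there is no minimiser in $W^{1,1}(\Omega)$, and hence no weak solution.*

*Proof.* Let $f(t)=\int_0^t\tau(1+\tau^4)^{-1/4}\,d\tau$ and $F(z)=f(|z|)$. Then $\Lambda=1$ and $f''(t)=(1+t^4)^{-5/4}$, so $f$ satisfies the hypotheses of Theorem A.

Use polar coordinates $(\rho,\theta)$, with unit angular vector $e_\theta$, and put
$$
\omega(\theta)=(1-\cos\theta)^{-1/4},\qquad h(\theta)=(3\cos\theta-2)\,\omega(\theta),\qquad E=\frac{h(\theta)}{\rho}\,e_\theta\in L^1(\Omega;\mathbb R^2).
$$
The function $4\omega\sin\theta$ tends to zero at $0$ and $2\pi$, and its derivative is $h+\omega$. Hence
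$$
\gamma:=-\int_0^{2\pi}h\,d\theta=\int_0^{2\pi}\omega\,d\theta>0 .
$$
Moreover,
$$
\sigma:=DF(E)=b\,e_\theta,\qquad b=\frac{3\cos\theta-2}{\big(\rho^4(1-\cos\theta)+(3\cos\theta-2)^4\big)^{1/4}} .
$$
The function $b$ is smooth on $\overline\Omega$, satisfies $-1<b\le1$, and equals $1$ at $\theta=0$. Choose $0<\varepsilon<1+\min b$ and set $T=(b-\varepsilon)e_\theta$. Then $\|T\|_\infty<1$.

Every $w\in W^{1,1}(\Omega)$ satisfies $\int e_\theta\cdot\nabla w=0$. Since $\sigma=DF(E)$, it follows that
$$
I(\nabla w)=\int\big(F(\nabla w)-\sigma\cdot\nabla w\big)\ge\int\big(F(E)-\sigma\cdot E\big)=:m_0 .
$$
By strict convexity, equality would force $\nabla w=E$ almost everywhere. This is impossible, because $\int e_\theta\cdot E=-\gamma\ne0$.

It remains to show that $m_0$ is the infimum. For $0<t<2\pi$ let
$$
w_t(\theta)=\int_0^\theta\Big(h(\tau)+\frac\gamma t\,\mathbf 1_{(0,t)}(\tau)\Big)\,d\tau .
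$$
Then $w_t(0)=w_t(2\pi)=0$, so $w_t$ defines a function in $W^{1,1}(\Omega)$, with
$$
\nabla w_t=E+\frac{\gamma}{t\rho}\,\mathbf 1_{(0,t)}(\theta)\,e_\theta .
$$
As $F$ is $1$-Lipschitz,
$$
I(\nabla w_t)-m_0\le\frac\gamma t\int_1^2\!\!\int_0^t(1-b)\,d\theta\,d\rho\longrightarrow0\qquad(t\to0).
$$
So the infimum is $m_0$, and it is not attained. ∎
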